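\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\tr}{{}^t\!}
\newcommand{\pol}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sidon curves in commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension and every characteristic, which curves in commutative algebraic groups are Sidon sets or symmetric Sidon sets up to a one-dimensional family of quadruples. In dimension~$2$, only generalized jacobians occur. In higher dimension, all generating curves with trivial stabilizer occur, apart from three explicit families. We also study partitions of curves into Sidon sets, and sums of more than two points.
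\end{abstract}

\maketitle

\section{Introduction}

Consider a subset $S$ of an abelian group and the equation
\begin{equation}\label{eq-sidon}
x_1+x_2=x_3+x_4,\qquad x_i\in S.
\end{equation}
Solutions with $x_1\in\{x_3,x_4\}$ are \emph{trivial}, and $S$ is a \emph{Sidon set} if there are no others. It is a \emph{symmetric Sidon set} if $S=a-S$ for some $a$ and all other solutions have $x_1+x_2=a$. Forey, Fres\'an and Kowalski \cite[Th.~1]{ffk} proved that a smooth curve has one of these two properties in each of its generalized jacobians $J_{\mathfrak m}$ of dimension at least~$2$. Our aim is to replace $J_{\mathfrak m}$ by an arbitrary group.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, and $G$ is a smooth connected commutative algebraic group of dimension $n\geq2$ over $k$. We let $X\subset G$ be a closed integral curve such that $X-X$ generates $G$. Its \emph{stabilizer} is the finite group of those $g\in G(k)$ with $X+g=X$.

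We call $X$ \emph{almost Sidon} if the non-trivial solutions of \eqref{eq-sidon} in $X$, other than those with $x_1+x_2=a$ and $X=a-X$, lie in a subvariety of $X^4$ of dimension at most~$1$. The quadruples $(x+g,y-g,x,y)$ show that the stabilizer must then be trivial, which can always be arranged by passing to a quotient.

Two classes of curves appear in the answer. First, $X$ is an \emph{Abel--Jacobi curve} if it is a translate of the image of the smooth locus of an integral projective curve $Y$ under an Abel--Jacobi map followed by a bijective homomorphism $\mathrm{Pic}^0(Y)\to G$. Second, $X$ is \emph{quadratic} if it is the image of a morphism $Q\colon\Ga\to G$ such that
\[
\pol z{z'}=Q(z+z')-Q(z)-Q(z')+Q(0)
\]
is bi-additive. It is \emph{exceptional} if moreover $p>0$ and one can choose $Q$ and a power $q$ of $p$ so that one of the following holds:
\begin{itemize}
\item[(O)] $p$ is odd, $q\geq7$, $Q$ is even, and $\pol{\lambda z}{z'}=\pol z{\lambda z'}$ for $\lambda\in\Ff_q$;
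\item[(U)] $p$ is odd, and $\pol{\lambda z}{z'}=\pol z{\lambda^qz'}$ for $\lambda\in\Ff_{q^2}$;
\item[(S)] $p=2$, $q\geq4$, $\pol{\lambda z}{z'}=\pol z{\lambda z'}$ for $\lambda\in\Ff_q$, and $\pol zz=\pol ze$ for some fixed $e\in k$.
\end{itemize}

\begin{theorem}\label{th-main}
Assume that $X$ has trivial stabilizer.
\begin{enumerate}
\item If $n=2$, then $X$ is almost Sidon if and only if it is an Abel--Jacobi curve. In that case $X(k)$ is a Sidon set or a symmetric Sidon set.
\item If $n\geq3$, then $X$ is almost Sidon if and only if it is not exceptional.
\end{enumerate}
\end{theorem}

In particular, (2) has no exceptions unless $p>0$ and $G$ is unipotent. The next statement allows no residual quadruples at all.

\begin{theorem}\label{th-partition}
Let $n\geq3$, and let $H$ be the stabilizer of $X$. Then $X(k)$ is a finite union of Sidon sets if and only if $2G\neq0$ and the curve $X/H\subset G/H$ is not of type \emph{(U)}.
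\end{theorem}

The method also applies to longer sums. Say that $X$ is \emph{generically $B_h$} if the sum of $h$ general points of $X$ is a sum of $h$ points of $X$ in only one way, up to order. This requires $h\leq n$.

\begin{theorem}\label{th-bh}
Assume that $X$ has trivial stabilizer.
\begin{enumerate}
\item $X$ is generically $B_n$ if and only if it is an Abel--Jacobi curve.
\item Let $2\leq h<n$. If $X$ is not quadratic, then it is generically $B_h$, except possibly when $p=2$, $G$ is unipotent and $h=n-1\geq3$.
\end{enumerate}
\end{theorem}

We have not been able to settle the excluded case, which does not concern Sidon sets.

In characteristic zero, Theorems \ref{th-main}\,(2) and \ref{th-bh}\,(2) are close to the results of Lie and Wirtinger on double translation hypersurfaces (see \cite{pp}), and our use of the Gauss curve comes from that theory. For smooth curves with ample normal bundle in complex abelian varieties of dimension at least~$4$, the birationality of $\Sym^2X\to X+X$ also follows from the work of Javanpeykar, Kr\"amer, Lehn and Maculan \cite{jklm}. In positive characteristic, the closest work that we know is by Katz and Tiep \cite{kt}. They count the top-dimensional components of \eqref{eq-sidon} for monomial curves, by determining monodromy groups. Most of our effort goes into unipotent groups of the critical dimension $n=h+1$, where the Gauss curve can be non-reflexive.

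\begin{remark}
(1) The word ``almost'' cannot be removed for any $n\geq3$. Let $p=0$ and $X=\{(z^2,z^3,z^4,z^6,\ldots)\}\subset\Ga^n$, with all exponents divisible by $2$ or by $3$. If $j$ is a primitive cube root of unity, the parameters $(z,-jz,-z,jz)$ give a curve of non-trivial solutions.

(2) Suppose that $X$ is almost Sidon and that $G$ and $X$ are defined over a finite field. Over its extensions $F$, equation \eqref{eq-sidon} has $(c+o(1))|F|^2$ solutions, with $c=3$ if $X$ is symmetric and $c=2$ otherwise. This fourth moment is what the Sidon property provides in the equidistribution theorems of \cite{aft}.
\end{remark}

\subsection*{Notation}
We write $f\colon C\to X\subset G$ for the normalization. Points take values in a large algebraically closed extension $\Omega$ of $k$. They are \emph{constant} if defined over $k$, and \emph{independent} means algebraically independent over $k$. Non-constant points of a curve are called \emph{generic}. If two generic points of $X$ have a constant difference, that difference lies in the stabilizer. For a matrix or vector $M$ and a power $r$ of $p$, we obtain $M^{(r)}$ by raising each entry to the power $r$.

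\section{Generalized jacobians}

We first extend the result of \cite{ffk} to arbitrary singularities. The argument is essentially that of \cite{ffk}; curves whose normalization is non-hyperelliptic were already considered in \cite{aft}.

\begin{proposition}\label{pr-singular}
Let $Y$ be an integral projective curve of arithmetic genus at least $2$. The image of its smooth locus in $\mathrm{Pic}^0(Y)$ is a symmetric Sidon set if $Y$ has a morphism of degree $2$ to $\Pp^1$, and a Sidon set otherwise.
\end{proposition}

\begin{proof}
The Abel--Jacobi map is injective, since a morphism $Y\to\Pp^1$ of degree $1$ would be an isomorphism. A non-trivial solution therefore consists of two fibers of a morphism of degree~$2$. This morphism is unique up to automorphisms of $\Pp^1$: otherwise $Y$ would map birationally to a curve of bidegree $(2,2)$ in $\Pp^1\times\Pp^1$, whose arithmetic genus is $1$. Finally, a point where a fiber has length $1$ is smooth. So a fiber containing a smooth point consists of smooth points, which gives the symmetry.
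\end{proof}

Let $\bar C$ be the smooth completion of $C$. By Rosenlicht's theorems \cite[Ch.~III, Th.~1 and Ch.~V, Th.~2]{serre}, the map $f$ factors, up to translation, through a surjective homomorphism $J_{\mathfrak m}\to G$, with $\mathfrak m$ supported on $\bar C\smallsetminus C$. Let $N$ be the reduced kernel. The map $J_{\mathfrak m}/N\to G$ is bijective, so in all proofs we may assume that $G=J_{\mathfrak m}/N$. Invariant $1$-forms on $J_{\mathfrak m}$ pull back injectively to $C$ \cite[Ch.~V, Prop.~5]{serre}, and $J_{\mathfrak m}\to G$ is now smooth. Hence the invariant forms on $G$ pull back to a space $W$ of dimension $n$.

A basis of $W$ gives the coordinates of the tangent direction of $X$, translated to the origin. It follows that a proper subspace of $\mathrm{Lie}(G)\otimes\Omega$ contains the tangent directions of only finitely many generic points, and that $h\leq n$ independent points have linearly independent tangent directions. The sum map $C^h\to G$ is unramified wherever these directions are linearly independent.

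We call a sum of $h\leq n$ independent points a \emph{generic sum}. In any decomposition of it into $h$ points, the points are independent, they are separable algebraic over the field generated by the sum, and their tangent directions span the tangent space of $X+\cdots+X$.

\begin{lemma}\label{lm-b2}
The curve $X$ is almost Sidon if and only if it is generically $B_2$.
\end{lemma}

\begin{proof}
Consider a solution of \eqref{eq-sidon} of transcendence degree at least $2$. If one side consists of independent points, the solution is a pair of decompositions of a generic sum. Otherwise the two sides have transcendence degree $1$ and are independent of each other. Their common sum is then a constant $a$, and $X=a-X$.
\end{proof}

The next proof adapts the classical theorem of Castelnuovo and Humbert on the linearity of involutions.

\begin{proof}[Proof of Theorems \ref{th-bh}\,\emph{(1)} and \ref{th-main}\,\emph{(1)}]
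On an integral curve of arithmetic genus $n$, a general effective divisor of degree $n$ has $h^0=1$, by duality and Riemann--Roch. So Abel--Jacobi curves are generically $B_n$.

Conversely, let $X$ be generically $B_n$. Then $\Sym^nC\to G$ is generically injective and generically unramified, hence birational. The resulting rational map from $G$ to the jacobian $J$ of $\bar C$ is a homomorphism up to translation, and $J_{\mathfrak m}\to J$ factors through it. If $\mathfrak m=0$, we are done. Otherwise $N=\widetilde N/k^\times$ for a closed subgroup $\widetilde N$ of the group of units of the finite algebra $\mathcal O_{\mathfrak m}$. It has codimension $n-g$, where $g$ is the genus of $\bar C$. We claim that its closure $R$ in $\mathcal O_{\mathfrak m}$ is a linear subspace.

Let $D$ be a divisor of large degree $d$ supported on $C$, so that $H^0(\bar C,D)\to\mathcal O_{\mathfrak m}$ is surjective. The preimage of $R$ defines a reduced subscheme $\Lambda\subset|D|$ of pure dimension $d-n$. On a dense open subset of $\Lambda$, the divisors $E$ are supported on $C$ and satisfy $f(E)=f(D)$.

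Take independent points $y_1,\ldots,y_{d-n}$, and cut $\Lambda$ by the hyperplanes of divisors containing $y_i$. No divisor contains infinitely many points, so each cut lowers the dimension of any previously given subvariety. The intersection is thus finite and lies in the open subset. It embeds, as a scheme, in the fiber of $\Sym^nC\to G$ over the generic point $f(D)-\sum f(y_i)$. So it has length at most $1$, and $\Lambda$ has degree $1$. This proves the claim.

Now $R$ is a subalgebra with $R^\times=\widetilde N$. Let $Y$ be the curve obtained from $\bar C$ by keeping only those local functions whose class modulo $\mathfrak m$ lies in $R$. Then $\mathrm{Pic}^0(Y)=J_{\mathfrak m}/N=G$. The smooth locus of $Y$ is exactly $C$, because $f$ extends to no further point of $\bar C$. This proves Theorem \ref{th-bh}\,(1). Theorem \ref{th-main}\,(1) follows by Lemma \ref{lm-b2} and Proposition \ref{pr-singular}.
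\end{proof}

\section{Quadratic curves}\label{sec-quadratic}

Exceptional curves are not almost Sidon. In type (O), we have $Q(z)=Q(0)+\frac12\pol zz$, so $Q(z_1)+Q(z_2)$ is invariant under $\mathrm O_2(\Ff_q)$. For $q\geq7$ this group contains a matrix with no zero entry. For the other types, note that $\pol z{z'}=0$ implies
\begin{equation}\label{eq-par}
Q(w)+Q(w+z+z')=Q(w+z)+Q(w+z').
\end{equation}
In type (U), take $z'=\lambda z$ with $\lambda^q=-\lambda\neq0$. In type (S), take $z'=\lambda^2z+\lambda e$ with $\lambda\in\Ff_q\smallsetminus\Ff_2$.

All three types occur with trivial stabilizer for every $n\geq3$. Examples in $\Ga^n$ are, respectively,
\[
(z^2,z^{1+q},z^{1+q^2},\ldots),\qquad (z,z^{1+q},z^{1+q^3},z^{1+q^5},\ldots),\qquad (z,z^{1+q},z^{1+q^2},\ldots).
\]

The following statement, proved in Section \ref{sec-proofs}, is the heart of the paper. It contains Theorem \ref{th-bh}\,(2).

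\begin{proposition}\label{pr-key}
Assume that $X$ has trivial stabilizer. Let $h$ be the least integer such that $X$ is not generically $B_h$, and assume that $h<n$. Exclude the case where $p=2$, $G$ is unipotent and $h=n-1\geq3$.

Then $p>0$, $G$ is unipotent and $X$ is quadratic. Moreover, one can choose $Q$ and a finite field $F\subset k$ so that any two different decompositions $\sum Q(z_i)=\sum Q(z_i')$ of a generic sum of $h$ points satisfy $z'=Mz+e$. Here $e\in k^h$, and $M\in\GL_h(F)$ has at least two non-zero entries in each row.
\end{proposition}

Theorem \ref{th-main}\,(2) follows from this and the next lemma.

\begin{lemma}\label{lm-matrix}
If $h=2$ in Proposition \ref{pr-key}, then $X$ is exceptional. If moreover $2G\neq0$ and $X$ is not of type \emph{(U)}, then each matrix $M$ is orthogonal, and $e\neq0$ when $p=2$.
\end{lemma}

\begin{proof}
Normalize $Q(0)=0$, and let $(a,c)$ be the first column of $M$. The values of $\pol\cdot\cdot$ generate a connected unipotent group killed by $p$, which is a vector group \cite[Ch.~VII, Prop.~11]{serre}. So $\pol z{z'}=\sum b_{ij}z^{p^i}z'^{p^j}$ with vectors $b_{ij}=b_{ji}$, not all zero since $X$ is not a coset.

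Taking second differences in the identity $\sum Q(z_i)=\sum Q(z'_i)$, we see that $b_{ij}\neq0$ forces $j-i$ to lie in
\[
I=\{l\in\Zz\mid \tr M\,M^{(p^l)}=1\}.
\]
If the entries of $M$ generate $\Ff_{p^d}$, then $I$ is a coset of $d\Zz$ and $I=-I$. There are two cases.

Suppose that $I=d/2+d\Zz$, and put $q=p^{d/2}$. Then $\pol{\lambda z}{z'}=\pol z{\lambda^qz'}$ for $\lambda\in\Ff_{q^2}$, which is type (U) if $p$ is odd. If $p=2$, then $\pol zz=0$ because all $b_{ii}$ vanish, and $q\neq2$ because $a^{q+1}+c^{q+1}=1$ with $ac\neq0$. This is type (S), and $2G=0$ since $2Q(z)=-\pol zz$.

Suppose that $I=d\Zz$, and put $q=p^d$. Then $M$ is orthogonal and $\pol{\lambda z}{z'}=\pol z{\lambda z'}$ for $\lambda\in\Ff_q$. Since $a^2+c^2=1$ and $ac\neq0$, we have $q\notin\{2,3,5\}$. Setting $z_2=0$ gives
\[
Q(z)=Q(az)+Q(cz)+\pol z{e_0},\qquad e_0=ae_1+ce_2.
\]
If $p$ is odd, the additive map $L(z)=Q(z)-\frac12\pol zz$ satisfies $L((1-a-c)z)=\pol z{e_0}$, and $a+c\neq1$. Hence $L(z)=\pol z{z_0}$ for some $z_0$, and $Q(z-z_0)$ is even. This is type (O).

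If $p=2$, then $a+c=1$ and the identity reads $\pol{az}{cz}=\pol z{e_0}$. Equivalently, $\pol zz=\pol z{e_0/\sqrt{ac}}$. This is type (S), and $e=0$ would imply $2G=0$.
\end{proof}

\section{Partitions into Sidon sets}

\begin{proof}[Proof of Theorem \ref{th-partition}]
If $2G=0$, a Sidon set has at most one element. Suppose that $X/H$ is of type (U). Then $p$ kills $G/H$, hence also the connected group $G$. An $\Ff_p$-linear section of $G(k)\to G(k)/H$ embeds $(X/H)(k)$ in $X(k)$, so we may assume that $H=0$. A finite coloring of $X(k)$ pulls back by $Q$ to $k$. By the Hales--Jewett theorem \cite{hj}, there are monochromatic affine $\Ff_{q^2}$-subspaces of every finite dimension. Since $Q$ has bounded fibers, a large one contains a non-trivial solution \eqref{eq-par} with $z'=\lambda z$.

For the converse we may again assume that $H=0$, since the preimage of a Sidon set is a union of $|H|$ Sidon sets. Choose a set-theoretic section of $Q$ if $X$ is not almost Sidon. By Proposition \ref{pr-key} and the proof of Lemma \ref{lm-b2}, a non-trivial solution then has one of three forms: it lies in a fixed subvariety $T$ of dimension at most $1$; or $x_1+x_2=a$, where $X=a-X$; or its parameters lie in one of finitely many planes $z'=Mz+e$. It suffices to avoid each form by a finite coloring. We may give their own colors to finitely many points.

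Do this for the points with $2x=a$, and for the coordinates which are constant on a component of $T$. Join two of the remaining points if their sum is $a$, or if they occur in a quadruple of $T$ made of remaining points. This graph has bounded degree, and a proper coloring avoids the first two forms.

For a plane we use the colorings of Rado \cite{rado}. By Lemma \ref{lm-matrix}, each row of the system has the shape $z'=\alpha z_1+\beta z_2+e'$ with $\alpha^2+\beta^2=1$ and $\alpha\beta\neq0$. If $p=2$, then $\alpha+\beta=1$, and we can choose the row so that $e'\neq0$. Color $k$ by an $F$-linear form which does not vanish at $e'$.

If $p$ is odd, choose the row so that $\alpha+\beta\neq0$. No non-empty subfamily of $(\alpha,\beta,-1)$ then has sum zero. Translate $z$ so that $e'=0$, and color $z\neq0$ by its leading coefficient in a totally ordered basis of $k$ over $F$. In both cases the row has no monochromatic solution.
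\end{proof}

\section{Proofs}\label{sec-proofs}

It remains to prove Proposition \ref{pr-key}, whose hypotheses we now assume.

\subsection*{Groups of infinite exponent}
Suppose that no positive integer kills $G$. Let $S$ be the finite set of generic points of $C$ whose tangent direction lies in the span of the directions of $h$ given independent points. Algebraic independence makes $S$ a matroid of rank $h$. The sum of any basis has a second decomposition, which is again a basis of $S$.

Order totally the group generated by $f(S)$ modulo torsion, and use $f$ as a weight. Take a basis $(x_i)$ of maximal weight and a second decomposition $(y_i)$ of its sum. Two bases of maximal weight have the same weights, so after reordering each $f(x_i)-f(y_i)$ is torsion. By our assumption, $y_i$ is then algebraic over $k(x_i)$. The differences $f(x_i)-f(y_i)$ have sum zero and the $x_i$ are independent. So each difference is constant, hence zero, a contradiction.

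Thus $p>0$ and $G$ is unipotent.

\subsection*{The Gauss curve}
Write two different decompositions of a generic sum as
\[
\sum_{i=1}^{2h}\sigma_if(x_i)=0,\qquad \sigma_1=\cdots=\sigma_h=1,\quad \sigma_{h+1}=\cdots=\sigma_{2h}=-1,
\]
and put $K=k(x_1,\ldots,x_{2h})$. For a function or form $\varphi$ on $C$, let $\varphi_i$ be its value at $x_i$. Let $\varphi_-$ and $\varphi_+$ be the columns of the first and of the last $h$ values. A rational $1$-form $\eta$ is \emph{admissible} if $\sum\sigma_i\eta_i=0$ in $\Omega^1_{K/k}$. The elements of $W$ are admissible.

Let $W'$ be any space of admissible forms, of finite dimension $n'\geq h+1$. Write a basis as $\gamma^{(r)}\omega$, where the row vector $\gamma\in k(C)^{n'}$ has first coordinate $1$ and the power $r\geq1$ of $p$ is as large as possible. Then $\gamma$ maps $C$ separably to a non-degenerate curve $\Gamma\subset\Pp^{n'-1}$. Choose a coordinate $A$ of $\gamma$ with $dA\neq0$. We write $\omega=w\,dA$, and denote $d/dA$ by a prime.

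Both $dA_-$ and $dA_+$ are bases of $\Omega^1_{K/k}$, so $dA_+=J\,dA_-$ with $J\in\GL_h(K)$. A form $\varphi\,dA$ is admissible exactly when $\varphi_-=\tr J\varphi_+$. Therefore
\[
\gamma_+=M\gamma_-,\qquad M^{(r)}=\diag(w_+)^{-1}\;\tr J^{-1}\diag(w_-).
\]

The bipartite graph of non-zero entries of $M$ is connected. Otherwise $M$ splits into two square blocks, the smaller of size $s\leq h/2$. All points of a block are algebraic over those with $i\leq h$ in that block, so the signed sum over the smaller block is a constant $c$. If $s=1$, then $c=0$. If $s\geq2$, then $s+1<h$, and translation by $c$ preserves generic sums of $s$ points. For independent $y_1,\ldots,y_{s+1}$, the point $\sum f(y_i)-c$ then has a decomposition containing any prescribed $y_i$, and uniqueness gives $c=0$. By minimality of $h$ both blocks are trivial relations, a contradiction.

Let $\Lambda$ be the span of the $\gamma_i$. Since $n'>h$, no $\gamma'_i$ lies in $\Lambda$. Differentiating $\gamma_+=M\gamma_-$ gives $J_{ji}\gamma'_{h+j}\equiv M_{ji}\gamma'_i\pmod\Lambda$. So $J$ and $M$ have the same zero entries. By connectedness, the $\gamma'_i$ are multiples of one vector modulo $\Lambda$, with coefficients $\theta_i\in K^\times$. We obtain $J=\diag(\theta_+)^{-1}M\diag(\theta_-)$, and hence
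\begin{equation}\label{eq-lie}
\tr M^{(r)}\diag(w_+/\theta_+)\,M=\diag(w_-/\theta_-),\quad\text{that is,}\quad
\sum_i\sigma_i\frac{w_i}{\theta_i}\,\gamma_i^{(r)}\otimes\gamma_i=0.
\end{equation}
In particular $M^{-1}$ and $\tr M$ have the same zero entries. A row of $M$ with a single non-zero entry would thus split off a block, so every row has at least two. It follows that the $x_i$ are pairwise independent.

Write $\sim$ for equality up to multiplication on both sides by invertible diagonal matrices. The class of $J$ does not depend on our choices, and $J^{(r)}\sim\tr J^{-1}$. We call $J$ \emph{rigid} if it is equivalent to a constant matrix. Recall that $\Gamma$ is \emph{strange} if its tangent lines have a common point $O$.

\begin{lemma}\label{lm-rigid}
If $n'\geq h+2$, then $\Gamma$ is strange. If $J$ is not rigid, then $r=1$ for every $W'$, we have $n=h+1$, and every admissible form lies in $W$.
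\end{lemma}

\begin{proof}
Let $n'\geq h+2$. If $\gamma_1,\gamma_1',\gamma_2,\gamma_2'$ were linearly independent, then together with $\gamma_3,\ldots,\gamma_h$ they would span a space of dimension $h+2$, and not $h+1$. So two general tangent lines meet. As $\Gamma$ is not planar, they are all concurrent. The hyperplanes through $O$ then define $n'-1\geq h+1$ admissible forms whose ratios are $p$-th powers.

It is now enough to show that $J$ is rigid if $r>1$ for some $W'$. In that case $J^{(r^2)}\sim J$. Scale $J$ so that its entries along a spanning tree are $1$. Then $J^{(r^2)}=J$, so $J$ is constant.
\end{proof}

From now on $W'=W$.

\begin{proposition}\label{pr-split}
\emph{(a)} There is $\chi\in k(C)^\times$, not depending on the two decompositions, such that $\theta_i/\chi_i$ is independent of $i$. \emph{(b)} The matrix $J$ is rigid.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr-key}, assuming Proposition \ref{pr-split}]
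Put $m=w/\chi$. Consider $V=m^{1/(r+1)}\gamma$ on the curve $\widetilde C$ with function field $k(C)(m^{1/(r+1)})$, and lift the $x_i$ arbitrarily to $\widetilde C$. By \eqref{eq-lie},
\begin{equation}\label{eq-unitary}
V_+=\widetilde MV_-,\qquad \tr\widetilde M^{(r)}\widetilde M=1,\qquad \widetilde M\sim J.
\end{equation}
The matrix $\widetilde M$ is constant. For $r>1$, this is because $\widetilde M^{(r^2)}=\widetilde M$. For $r=1$, write $\widetilde M=D_1M_0D_2$ with $M_0$ constant and $D_1,D_2$ diagonal. The diagonal solutions of $\tr M_0E_1M_0=E_2$ form a vector space defined over $k$. For any solution, $\widetilde M$ intertwines $E_1D_1^{-2}$ and $E_2D_2^2$, so these are equal scalars by connectedness. The space is thus the line spanned by $(D_1^2,D_2^{-2})$, which proves the assertion.

A row of $\widetilde M$ now shows that the curve traced by $V$ in $k^n$ has infinite stabilizer. It is therefore a coset of a subgroup $H\simeq\Ga$, and $H$ is stable under the entries of $\widetilde M$. The scalars preserving $H$ form a closed subring $F$ of $k$. As $H$ is not a line, $F$ is a finite field. It acts on $\Ga$ by scalars, through an automorphism of $F$. The coordinate $t$ on the coset thus satisfies
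\begin{equation}\label{eq-affine}
t_+=M_1t_-+e,\qquad M_1\in\GL_h(F),\quad e\in k^h,
\end{equation}
where $M_1$ has the same zero entries as $M$.

We next use Fr\'echet's method of differences, taking care of the fact that $f$ is a multivalued function of $t$. Identify $f$ and $t$ with their values at $x_{h+1}$, and assume that $t$ involves both $t_1$ and $t_2$ in \eqref{eq-affine}. Let $L=\overline{k(t)}$, and let $\mathcal G$ be the group of $k$-automorphisms of $L$ which translate $t$ by a constant.

Given $\tau,\tau'\in\mathcal G$, extend $\tau$ to $\bar K$ so that it is trivial on $\overline{k(t_i)}$ for $i\leq h$, $i\neq1$. Extend $\tau'$ likewise, for $i\neq2$. Both extensions translate all the $t_i$ by constants, so they preserve every $\overline{k(t_i)}$. The operator $(\tau-1)(\tau'-1)$ kills $f(x_1),\ldots,f(x_h)$. The other $h$ points are independent, so
\[
b(\tau,\tau')=(\tau-1)(\tau'-1)f\in G(k).
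\]
Moreover $b$ is symmetric, because $b(\tau,\tau')-b(\tau',\tau)=\tau\tau'f-\tau'\tau f$ lies in the stabilizer of $X$.

Let $L'$ be the union of the fields $k(z)\subset L$ with $P(z)=t$ for some additive polynomial $P$. This union is directed, as the locus of two such elements is a coset of a subgroup of $\Ga^2$ isomorphic to $\Ga$. For $\tau\in\mathcal G$, the locus of $(t,\tau f-f)$ in $\Ga\times G$ has infinite stabilizer. So it is also a coset of a group isomorphic to $\Ga$, and $\tau f-f\in G(L')$. For $\pi\in\mathrm{Aut}(L/L')$ we get $b(\tau,\pi)=b(\pi,\tau)=0$ for all $\tau$. Then $\pi f-f$ is constant, hence zero. Since $L'$ is perfect, we conclude that $f=Q(z)$ and $t=P(z)$ for a rational map $Q$ and an additive polynomial $P$.

Translations of $z$ extend to elements of $\mathcal G$, so the second differences of $Q$ are constant. Thus $Q$ has no poles and $\pol\cdot\cdot$ is bi-additive. As $G$ is affine, $Q$ is finite, with image $X$.

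Finally, we may take $P$ to be $F$-linear. Indeed, the compositions $P\circ P_1$ have finite codimension among additive polynomials, with scalars acting on the variable, while the $F$-linear polynomials form a subspace of infinite dimension. Given any two different decompositions, parameters $z_i$ with $Q(z_i)=f(x_i)$ define lifts to $\widetilde C$, because $k(\widetilde C)=k(t,f)\subset k(z)$. Then \eqref{eq-affine} gives $P(z_+-M_1z_-)=e$, so $z_+-M_1z_-$ is constant.
\end{proof}

\subsection*{The critical dimension}
If $\Gamma$ is strange, then $\gamma'\equiv\chi O\pmod\gamma$ for some $\chi$, and (a) holds. By Lemma \ref{lm-rigid}, Proposition \ref{pr-split} is therefore true for $n\geq h+2$. We assume that $n=h+1$, and are left with four statements:
\begin{enumerate}
\item part (a) for $h=2$;
\item part (a) for $h\geq3$ and $p$ odd;
\item part (b) for $p$ odd;
\item part (b) for $p=h=2$.
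\end{enumerate}

We use valuations $\nu$ of $\bar K$ which extend the order along a divisor of $C^h$, and denote reduction by a bar. A point $x_i$ \emph{moves} if $\nu$ is trivial on $k(x_i)$. After renumbering, $x_1,x_{h+1}$ and the $x_i$ with $3\leq i\leq h$ are independent. A \emph{diagonal valuation} is one coming from the divisor $x_1=x_{h+1}$ in these coordinates. For such a valuation, $\bar\Lambda$ is generic among the hyperplanes containing the tangent line at $\bar\gamma_1$. So all $x_i$ move, unless $\Gamma$ is strange and $O\in\Gamma$.

For $h=2$, write $\gamma=(1,A,B)$, and let $B=uA+v$ be the line $\Lambda$. It contains four distinct points of $\Gamma$, so $\deg\Gamma\geq4$. We can take $\theta_i=B'_i-u$, and then $\theta_i\,dA_i=A_i\,du+dv$. With $R_j=(A_1-A_j)/(A_2-A_j)$, equation \eqref{eq-lie} gives
\begin{equation}\label{eq-ratio}
R_3^rR_4=R_3R_4^r=-\frac{w_2\theta_1}{w_1\theta_2}.
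\end{equation}
The matrix $J$ is rigid exactly when the cross-ratio $R_3/R_4$ is constant.

Let $\varepsilon$ be the order of contact of $\Gamma$ with a general tangent line. It is $2$ or a power of $p$ \cite[Cor.~1.9]{sv}. By Taylor expansion, at most $\varepsilon$ points of $\Gamma\cap\Lambda$ reduce to a given generic point. If $\gamma_i$ and $\gamma_j$ are two of them, then
\begin{equation}\label{eq-cluster}
\nu(\theta_i)=(\varepsilon-1)\,\nu(A_i-A_j).
\end{equation}

\begin{lemma}\label{lm-diagonal}
Let $h=2$ and let $\nu$ be diagonal. Either \emph{(i)} all four $\bar\gamma_i$ are equal, and $\varepsilon\geq4$; or \emph{(ii)} neither $x_2$ nor $x_4$ moves, and $\Gamma$ is strange.
\end{lemma}

\begin{proof}
The point $f(x_1)-f(x_3)=f(x_4)-f(x_2)$ reduces to $0$. If one of $x_2,x_4$ moves, then both do, and $\bar x_2=\bar x_4$. In the blow-up of $G$ at $0$, this point then reduces both to the tangent direction at $\bar x_1$ and to that at $\bar x_2$.
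\end{proof}

\begin{proof}[Case \emph{(1)}]
View $\theta_1/\theta_2$ as a function $\Theta(x_1,x_2)$ on $C\times C$. We show that $\nu(\Theta)=0$ for every prime divisor which dominates both factors. This is clear if $\nu(u)<0$, or if both $\theta_i$ are units.

Suppose that $\nu(\theta_1)$ and $\nu(\theta_2)$ are positive. On $k(x_i,u)\simeq k(C)(u)$, the valuation $\nu$ is a multiple of the order along $u=B'$. The two multiples agree on the subfield $k(u,v)$, so $\nu(\theta_1)=\nu(\theta_2)$.

By symmetry, it remains to exclude $\nu(\theta_1)>0=\nu(\theta_2)$. Here $\bar\Lambda$ is tangent at one generic point and transversal at another, so $\Gamma$ is not strange. Hence $x_3$ and $x_4$ move, and Lemma \ref{lm-diagonal} shows that $\varepsilon\geq4$ is a power of $p$. By \eqref{eq-cluster} and \eqref{eq-ratio},
\[
\nu(R_j)\in\{0,\nu(\theta_1)/(\varepsilon-1)\},\qquad r\nu(R_3)+\nu(R_4)=\nu(\theta_1).
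\]
If $r=1$, this gives $\varepsilon\leq3$. If $r>1$, then $R_3/R_4\in\Ff_r\smallsetminus\{0,1\}$, so $r>2$ and $\varepsilon=r+2$. Both are impossible.

Thus $\Theta(x_1,x_2)$ is a function of $x_1$ times a function of $x_2$. The identity $\Theta(x_1,x_2)\Theta(x_2,x_3)=\Theta(x_1,x_3)$ shows that it has the form $\chi_1/\chi_2$.
\end{proof}

\begin{proof}[Case \emph{(2)}]
Suppose that $\Gamma$ is not strange, so that two general tangent lines are skew. Let $\nu$ be diagonal; all points move. If $\bar\Lambda$ is tangent at $\bar x_i$, then $\bar x_i$ is algebraic over $k(\bar x_1)$. Indeed, otherwise $\bar\Lambda$ would have transcendence degree at most $1+(h-4)$ over $k(\bar x_1)$, and not $h-2$. If instead $\bar\Lambda$ is transversal at $\bar x_i$, then $x_i$ is the only point of $C$ above $\Lambda$ with this reduction.

The exchange of $x_1$ and $x_{h+1}$ in $C^h$ fixes $\Lambda$ and fixes the divisor pointwise. It extends to an element of the inertia group of $\nu$. If the other $2h-2$ points were all transversal, this element would fix them, giving $2f(x_1)=2f(x_{h+1})$. This is impossible for odd $p$. So one of these points is tangent, and their reductions generate a field of transcendence degree $h-1$. They satisfy
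\[
f(\bar x_2)+\cdots+f(\bar x_h)=f(\bar x_{h+2})+\cdots+f(\bar x_{2h}).
\]

The vectors $\bar\gamma_2,\ldots,\bar\gamma_h$ are linearly independent. Otherwise, since $\nu$ is trivial on $k(x_3,\ldots,x_h)$, the point $\bar x_2$ would be the reduction of a point $x'$ algebraic over this field, with $\gamma(x')$ in the span of $\gamma_3,\ldots,\gamma_h$. It would be transversal, and we would get $x_2=x'$, which is absurd.

Hence $\bar x_2,\ldots,\bar x_h$ are algebraic over the displayed sum. It follows that $\bar x_{h+2},\ldots,\bar x_{2h}$ are independent, so the sum is generic. By minimality of $h$, we have $\bar x_3=\bar x_j$ for some $j>h+1$. This point is transversal, so $x_3=x_j$, a contradiction. Thus $\Gamma$ is strange, and (a) holds.
\end{proof}

\begin{proof}[Case \emph{(3)}]
Assume that $J$ is not rigid. By Lemma \ref{lm-rigid} we have $r=1$, and by (a) we have $\sum\sigma_im_i\gamma_i^2=0$ in $\Sym^2K^n$, where $m=w/\chi$. So the coordinates of $d(m\gamma^2)$ are admissible, and lie in $W$. We will use the fact that the pairwise products of $d$ linearly independent functions on $C$ span a space of dimension at least $2d-1$.

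The curve $\Gamma$ is strange. For $h\geq3$, this was proved in Case (2). For $h=2$, let $U$ be the span of $1,A,B$, and put $D\ell=(m\,d\ell+\frac12\ell\,dm)/\omega$. Then $\ell_1D\ell_2+\ell_2D\ell_1\in U$ for all $\ell_1,\ell_2\in U$. So $D1$ is linear in $A,B$, the function $DA$ is at most quadratic, and $A\,DA$ is linear. As $\Gamma$ lies on no cubic, $DA$ and $D1$ are constants, and so is $DB$. Two linearly independent elements of the kernel of $D$ have a ratio with zero derivative, as required.

Choose the basis so that $A$ is the last coordinate of $\gamma$ and the others have zero derivative. We may then take $m=w$. The coordinates of $m'\gamma^2dA$ lie in $W$, so $m'=0$ for dimension reasons. Write
\[
m=\mu^q,\qquad \gamma=(\xi^{(q)},A),
\]
with the power $q\geq p$ of $p$ maximal, and put $S=\mu\xi^2$. Then $\sum\sigma_iS_i=0$, so
\begin{equation}\label{eq-S}
S'=m\bigl(AT+\Phi(\xi^{(q)})\bigr),\qquad S''=mT,
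\end{equation}
for some $T\in\Sym^2k^h$ and some constant linear map $\Phi$. We have $\xi'\neq0$, for otherwise $dS=\xi^2d\mu\neq0$ would give $2h-1\geq h+1$ admissible forms with $r>1$. Reducing \eqref{eq-S} modulo $\xi$, we find
\begin{equation}\label{eq-mod}
AT+\Phi(\xi^{(q)})\equiv0,\qquad 2\mu\,\xi'^2\equiv mT.
\end{equation}
So $T$ has rank $1$ modulo $\xi$. The curve $\Gamma'\subset\Pp^{h-1}$ traced by $\xi$ is non-degenerate. If $h\geq3$, it follows that either $T$ has rank $1$, or $h=3$, $T$ has rank $3$ and $\Gamma'$ is a conic.

\smallskip
\emph{Suppose that $h\geq3$ and $T=e^2$.} Then $\xi'$ is a combination of $\xi$ and $e$, so $\Gamma'$ is strange. Modulo $e$, we have $cS\equiv S'\equiv m\Phi(\xi^{(q)})$ for some function $c$. If $c\neq0$, comparing dimensions gives $2h-3\leq h$, so that $h=3$ and $\Gamma'$ is a conic. But a conic is not strange for odd $p$. Hence $c=0$, and $\zeta=\sqrt\mu\,\xi$ satisfies $\zeta'=\beta e$ for some function $\beta$. From $S''=me^2$ we get $2\beta^2=m$. Since $S'=2\beta\zeta e$, the coordinates of $\zeta$ are constant combinations of those of $V=\sqrt m\,\gamma$. So are those of $\zeta^{(q)}$. In \eqref{eq-unitary} we therefore have $\widetilde M^{(q)}=\widetilde M$, and $J$ is rigid.

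\smallskip
\emph{Suppose that $h=3$ and $T$ has rank $3$.} We may take $\xi=(1,y,y^2)$, and then $A\in k(y)$ by \eqref{eq-mod}. The tensor $T$ is non-zero modulo every vector. So \eqref{eq-mod} also shows that $A$ never has a higher pole than $\xi^{(q)}$, that is, $O\notin\Gamma$. For a diagonal valuation, all six points thus move.

The plane $\Lambda$ has an equation $\theta A=\Psi(y^q)$, where $\nu(\theta)>0$ and the quadratic polynomial $\bar\Psi$ has the roots $\bar y_1^q$ and $\bar y_3^q$. The six points fall into two classes according to the value of $\bar y_i$, and $\nu(y_i-y_j)=\nu(\theta)/(q-1)$ within each class. The relation $\sum\sigma_iS_i=0$ says that $\sigma_i\mu_i\prod_{j\neq i}(y_i-y_j)$ is independent of $i$. So each class has three elements. In the relation $f(\bar x_2)+f(\bar x_3)=f(\bar x_5)+f(\bar x_6)$, exactly three points are then algebraic over $k(\bar x_3)$, which is absurd.

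\smallskip
\emph{Suppose that $h=2$.} Write $\xi=(1,y)$, so that $B=y^q$. Equations \eqref{eq-mod} become
\[
A=-\frac{\alpha(y)+\beta(y)y^q}{T(y)},\qquad \mu^{q-1}=\frac2{T(y)A_y^2},
\]
where $\alpha,\beta,T$ are polynomials of degree at most $2$, and $A_y=dA/dy$. The tensor $T$ is the second derivative of $S$ with respect to $\sqrt m\,A$. It thus transforms as a binary quadratic form under changes of basis of $k^2$, and we may change $y$ by a M\"obius transformation. Note also that $(y_i-y_j)^q=u(A_i-A_j)$. Let $\nu$ be diagonal, so that $\nu(u)>0$.

In alternative (ii) of Lemma \ref{lm-diagonal}, arrange that $\deg T=2$. The $y_i$ are roots of $T(y)(y^q-v)+u(\alpha+\beta y^q)$. Exactly two roots of this polynomial reduce to roots of $T$, and they must be $y_2$ and $y_4$. They are not constant, so $T$ and $\alpha+\beta y^q$ are coprime. At a root of $T$ of multiplicity $d\leq2$, the function $A$ has a pole of order $d$, and $\mu^{q-1}$ has a zero of order $d+2\geq2d$. Since $uA_i=y_i^q-v$ is a unit for $i=2,4$, we get $(q-1)\nu(\mu_i)\geq2\nu(u)$ for these $i$. But taking determinants in $S_1-S_3=S_4-S_2$ gives
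\[
\mu_2\mu_4(y_2-y_4)^2=\mu_1\mu_3(y_1-y_3)^2,
\]
and the right-hand side has valuation only $2\nu(u)/(q-1)$. This is a contradiction.

In alternative (i), all $y_i-y_j$ have the same positive valuation. Again $\sigma_i\mu_i\prod_{j\neq i}(y_i-y_j)$ is independent of $i$. Raising to the power $q-1$, we see that the same holds for
\[
\frac1{T(y_i)A_y(y_i)^2}\prod_{j\neq i}\frac{A_i-A_j}{y_i-y_j}.
\]
To first order, the quotient of the values for $i=2$ and $i=1$ is $1-(y_2-y_1)(TA_y)_y/(TA_y)$. Hence $(TA_y)_y=0$.

Now arrange that $T(y)$ is proportional to $y$ or to $1$. In the first case, this equation forces $\alpha$ and $\beta$ to be constant multiples of $y$, so that $\Gamma$ is a line, which is false. In the second case, it forces $\deg\alpha,\deg\beta\leq1$. Then one M\"obius transformation sends each $y_i$ to $y_i^q$. The cross-ratio of the $y_i$ is thus in $\Ff_q$, and $J$ is rigid.
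\end{proof}

\begin{proof}[Case \emph{(4)}]
Assume again that $J$ is not rigid, so that $r=1$. The Cartier operator, given by $\mathcal C(\varphi\,dt)=\sqrt{d\varphi/dt}\,dt$, preserves $W$. It is nilpotent there, being dual to the $p$-th power map on the Lie algebra of a unipotent group. It is non-zero on $W$, because ratios of exact forms are squares. We can therefore choose a basis $dA,A\,dA,B\,dA$ of $W$ with $\mathcal C(B\,dA)=cA\,dA$, that is, $B'=c^2A^2$.

If $c\neq0$, the third Hasse derivative of $B$ is non-zero, so $\varepsilon<4$. Moreover $\Gamma$ is not strange, since the slope $B'$ varies, and a finite point on all tangents would give a cubic equation for $\Gamma$. This contradicts Lemma \ref{lm-diagonal}. Hence $B=g^\varepsilon$ with $dg\neq0$. Now $\theta_i=u$ and $w=1$, so \eqref{eq-lie} shows that $A$, $g$ and $AB$ belong to
\[
\mathcal N=\{\varphi\in k(C)\mid\varphi_1+\varphi_2+\varphi_3+\varphi_4=0\}.
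\]

\smallskip
\emph{Suppose that $\varepsilon=2$.} For a diagonal valuation, $x_4$ does not move. The field $k(x_4,v)$ contains $u$ and has residue field $k(\bar v)$, over which $\bar g_1=\sqrt{\bar v}$ is inseparable. Since $x_1$ is separable over $k(u,v)$, it is moved by an element $\tau$ of the inertia group over $k(x_4,v)$. At most two points above $\Lambda$ reduce to $\bar x_1$, so $\tau$ exchanges $x_1$ and $x_3$. Then $\tau$ fixes $A_2$, and $f(x_2)+f(\tau x_2)=2f(x_4)$. Thus $2f(x_4)$ is algebraic over $k(x_2)$, hence constant. So $G$ is a vector group and $\mathcal C=0$ on $W$, a contradiction.

\smallskip
\emph{Suppose that $\varepsilon\geq4$.} Put $\delta\varphi=\varphi_1+\varphi_3$ and $\delta^*\varphi=\varphi_1+\varphi_4$, and let
\[
\rho=\delta^*g/\delta g,\qquad\lambda=\delta^*A/\delta A=\rho^\varepsilon.
\]
The cross-ratio is $\lambda^{-2}$, so $\rho$ is not constant.

We expand the relation in $G$ to second order. Choose local parameters $z_0,z_1,z_2$ at $0\in G$ whose differentials at $0$ correspond to our basis of $W$. After adding a quadratic form to $z_1$, the quadratic part of $z_1(P+P^*)$ is $\sum b_jz_j(P)z_j(P^*)$. The corresponding invariant form is then $dz_1+\sum b_jz_j\,dz_j$ to first order. Since $\mathcal C(A\,dA)=dA$, we get $(b_j)=(1,0,0)$.

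When $A$ is increased by $\tau$, the increment of $f$ has $z_0=\tau+O(\tau^2)$ and $z_1=A\tau+\kappa\tau^2+O(\tau^3)$, for some $\kappa\in k(C)$. We have $A_3=aA_1+(1+a)A_2$ and $A_4=(1+a)A_1+aA_2$, where $a=\lambda/(1+\lambda)$ is a fourth power in $K$. So increments $\tau_1,\tau_2$ of $A_1,A_2$ produce increments $\tau_3,\tau_4$ given by the same formulas, modulo degree $4$. In degree $2$ we obtain
\[
\sum\kappa_i\tau_i^2=\tau_1\tau_2+\tau_3\tau_4=a(1+a)(\tau_1+\tau_2)^2.
\]
This means that $\kappa\in\mathcal N$ and $\lambda^2\delta\kappa+\delta^*\kappa=\lambda$.

For $\varphi\in\mathcal N$, the form $d\varphi$ is an exact element of $W$, so $\varphi'=\alpha_\varphi+\beta_\varphi B$ with constant coefficients. We have $d(\delta A)=\delta A\,du/u$ and $\delta(AB)=u(\delta A)^2+v\,\delta A$. Hence
\[
d(\delta\varphi)=\delta A\,\eta_\varphi+\beta_\varphi(\delta A)^2du,\qquad
\eta_\varphi=(\alpha_\varphi+\beta_\varphi v)\frac{du}u+\beta_\varphi\,dv,
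\]
and likewise for $\delta^*$. For $s\in K$, this gives
\[
L_s(\varphi):=s\,d(\delta\varphi)+d(\delta^*\varphi)
=\delta A\,\bigl((s+\lambda)\eta_\varphi+\beta_\varphi(s+\lambda^2)\,\delta A\,du\bigr).
\]

Suppose that $\varphi\in\mathcal N$ satisfies $s^2\delta\varphi+\delta^*\varphi=s$, where $s$ is a square in $K$. Then $L_{s^2}(\varphi)=0$. If $s^2\neq\lambda$, this forces $d\varphi=0$. If $s^2=\lambda$, it forces $\beta_\varphi=0$, and we may subtract $\alpha_\varphi A$ from $\varphi$. In either case we can take the square root of the equation. Starting from $\kappa$, we arrive at some $\varphi\in\mathcal N$ with
\[
\rho^2\delta\varphi+\delta^*\varphi=\rho.
\]

Differentiating this equation and $\rho\,\delta g+\delta^*g=0$ gives $\delta g\,L_{\rho^2}(\varphi)=\delta g\,d\rho=L_\rho(g)$. Compare the coefficients of $dv$, and also those of $du$ if $\beta_g=0$. We find that
\begin{equation}\label{eq-dg}
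\delta g=c_0\,\frac{\rho+\rho^\varepsilon}{\rho^2+\rho^\varepsilon},\qquad c_0\in k^\times.
\end{equation}
So $\delta g$ and $\delta^*g$ lie in $k(\rho)$, and
\[
0=d(\delta g)\wedge d(\delta^*g)=\beta_g^2\,\delta A\,\delta^*A\,(\delta A+\delta^*A)\,du\wedge dv.
\]
Therefore $\beta_g=\beta_\varphi=0$ and $c_0=\alpha_g/\alpha_\varphi$, and $d\rho$ is a non-zero multiple of $du$. Write $\varphi+g/c_0=\psi^2$ with $\psi\in\mathcal N$. Using \eqref{eq-dg}, we get
\[
\rho\,\delta\psi+\delta^*\psi=\frac{\rho^{\varepsilon/2}+1}{\rho^{\varepsilon/2-1}+1}.
\]
Adding a constant multiple of $g$ to $\psi$ does not affect this equation, so we may assume that $\alpha_\psi=0$. Differentiate once more. The coefficient of $dv$ gives $\beta_\psi=0$, and then
\begin{equation}\label{eq-dpsi}
\delta\psi=\frac{\rho^{\varepsilon/2-2}(\rho+1)^{\varepsilon/2}}{(\rho^{\varepsilon/2-1}+1)^2}.
\end{equation}
Both $\delta g$ and $\delta\psi$ vanish at a diagonal valuation. But on $\Pp^1$, the right-hand side of \eqref{eq-dpsi} can vanish only at $\rho=0$ or $\rho=1$, and these are poles of \eqref{eq-dg}. This contradiction completes the proof.
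\end{proof}

\section{Final questions}

\begin{enumerate}
\item Does Theorem \ref{th-bh}\,(2) hold in the excluded case in characteristic $2$?
\item Let $n=2$, and let $X$ have trivial stabilizer without being an Abel--Jacobi curve. When is $X(k)$ a finite union of Sidon sets? Over finite fields, such a partition would give Sidon sets whose size is comparable to the square root of the order of the group.
\item Is there an analogue of Theorem \ref{th-main} for subvarieties of higher dimension?
\end{enumerate}

\end{document}
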